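# When Does Treewidth Help in Modal Satisfiability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounding the treewidth of a formula makes satisfiability easy in some modal logics and leaves it hard in others. Praveen examined several logics individually and asked for a general classification. We prove that in *every* normal modal logic that is not locally tabular, satisfiability is NP-hard on formulae of constant pathwidth. Nothing is assumed about frames, axioms or decidability. With several modalities, the reduction may need polynomial advice. Conversely, in a locally tabular logic with interpolation, satisfiability takes linear time for each bound on treewidth. This gives a dichotomy for all logics with interpolation, and we show that interpolation cannot be dropped from the converse. The hardness proof rests on a Ramsey-type theorem about infinite Kripke models in which no two worlds are bisimilar.

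## 1 Introduction

Propositional satisfiability can be solved in linear time on formulae of bounded treewidth. Praveen [16] studied how much of this survives in modal logic. He proved fixed parameter tractability (FPT) in treewidth for several classes of Euclidean models. With modal depth as a second parameter, he obtained FPT algorithms for general and reflexive models, and W[1]-hardness for transitive models. He left open arbitrary Euclidean logics and, more broadly, a classification that would replace arguments about single logics.

There are continuum many normal modal logics, and many are undecidable or are not the logic of any class of frames. We show that one property is nevertheless necessary for treewidth to help in any of them. A logic is *locally tabular* if, for every $k$, it has finitely many inequivalent formulae in $k$ variables.

*Our results:* Let $L$ be a normal modal logic with finitely many modalities. Call $L$ *pretransitive* if it can express reachability, in the sense of Section 2.

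1. If $L$ is not locally tabular, then satisfiability is NP-hard on formulae whose pathwidth is at most a constant depending on $L$. If $L$ is pretransitive, modal depth can be bounded as well. The reduction takes advice only when $L$ has several modalities and is not pretransitive (Theorem 6.1).
2. If $L$ is locally tabular and has interpolation, then satisfiability takes linear time for each bound on treewidth (Theorem 3.1).
3. Without interpolation, a locally tabular logic can be W[1]-hard in treewidth (Proposition 3.2). Every Euclidean logic is FPT in treewidth (Theorem 4.1).

The first item is the main result. With the second, it separates linear time from NP-hardness for all logics with interpolation. It also turns the W[1]-hardness of [16] into NP-hardness at fixed parameter values, for every transitive logic of infinite height.

Failure of local tabularity supplies infinitely many definable sets of worlds, and these can store a truth assignment. The difficulty is to address them. Each new set may be defined from many earlier ones, whereas a formula of bounded pathwidth can only remember a constant number of sets. We show that there is always a fixed recurrence, with bounded memory, that enumerates arbitrarily many disjoint nonempty sets.

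*Related work:* A bound on the number of variables also bounds treewidth. Hardness at bounded treewidth therefore follows for K, K4, S4 and certain intervals of logics from Halpern [9] and Chagrov and Rybakov [5]; see also [1]. These proofs, like those for CTL in [12], build gadgets in frames that are known in advance. Classical complexity has been classified for unimodal universal Horn frame classes [10, 14]. Local tabularity is equivalent to finite height for transitive logics, but no comparable axiomatic criterion is known in general [17, 18].

The closest relative of our structure theorem is Mählmann's characterization of undirected graph classes of bounded shrub-depth by forbidden flipped paths and half-graphs [13]. The idea of studying dependence along a chain of elementary extensions is borrowed from the work of Gajarský et al. on Flipper games [8]. Here the graphs are directed and need not be stable, and the patterns must be readable by modal formulae, which only look forward along edges. Our algorithm adapts reasoning by interpolants along a tree, due to Amir and McIlraith [2]. Amalgamation plays a similar role for constraint satisfaction in [7].

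## 2 Preliminaries

Fix a finite set $A$ of labels. Formulae are built from variables using $\neg$, conjunctions and disjunctions of any finite arity (including $\top$ and $\bot$), and $\Diamond_a,\Box_a$ for $a\in A$. In a Kripke model $M=(W,(R_a)_{a\in A},V)$, we write $[yR_ax]\in\{0,1\}$ for the truth value of $yR_ax$. The set $\Diamond_aU$ consists of the worlds with an $R_a$-successor in $U$. The *cone* of a world is the submodel of worlds reachable from it in zero or more steps.

A *logic* is a normal modal logic [6]. A formula $\varphi$ is *$L$-satisfiable* if $\neg\varphi\notin L$. When $L$ is the logic of a class of frames, this is satisfiability in that class.

The *graph* of a formula is its syntax tree, with all leaves carrying the same variable identified. Treewidth and pathwidth refer to this graph. Praveen uses an incidence graph of formulae in conjunctive normal form (CNF), whose literals are $p$, $\neg p$, $\Box_a\,\mathit{clause}$ and $\Diamond_a\,\mathit{CNF}$. On such formulae, the widths of the two graphs agree up to a constant factor. Our algorithms accept all formulae and our main reductions produce CNF, so the dichotomy holds under both conventions.

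Let $\Box\varphi=\bigwedge_a\Box_a\varphi$ and $\Box^{\le d}\varphi=\bigwedge_{i\le d}\Box^i\varphi$. A logic is *$d$-transitive* if it contains $\Box^{\le d}p\to\Box^{\le d+1}p$, and *pretransitive* if this holds for some $d$. We then write $\Box^*$ for $\Box^{\le d}$ and $\Diamond^*$ for its dual. In a model of the logic, $\Box^*\varphi$ says that $\varphi$ holds throughout the cone. Locally tabular logics are pretransitive, since two of the formulae $\Box^{\le d}p$ must be equivalent.

A set of worlds is *definable* if it is the truth set of a formula. The canonical model of $L$ in any number of variables, and each of its cones, has the following standard properties [6].

- **(C1)** Distinct worlds have disjoint definable neighbourhoods.
- **(C2)** If $[yR_ax]=0$, there is a definable $U\ni x$ with $y\notin\Diamond_aU$.
- **(C3)** A formula that is true somewhere under a valuation by definable sets is $L$-satisfiable.

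The last property is closure of $L$ under substitution.

Write $\delta\vdash\psi$ if $\Box^{\le n}\delta\to\psi\in L$ for some $n$. We say that $L$ has *interpolation* if $\delta\vdash\psi$ implies $\delta\vdash\chi\vdash\psi$ for some $\chi$ in the variables common to $\delta$ and $\psi$. This is deductive interpolation, and Craig interpolation implies it. By a result of Marx, the logic of any first-order definable frame class closed under bisimulation products has Craig interpolation; see [3, Section 3]. A bisimulation product is the subframe induced by a bisimulation in the direct product of two frames. In particular, all universal Horn classes qualify.

## 3 Satisfiability in locally tabular logics

**Theorem 3.1.** *Let $L$ be locally tabular and have interpolation. For every $k$, $L$-satisfiability of formulae of treewidth at most $k$ is decidable in linear time. If $L$ is decidable, a single algorithm does this in time $f(k)|\varphi|$ with $f$ computable.*

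*Proof.* For a finite set $P$ of variables, let $\delta|P$ be the conjunction of the finitely many inequivalent $\chi$ over $P$ with $\delta\vdash\chi$. Suppose that $P$ contains every variable that $\delta$ shares with $\gamma$ or $\psi$. Then
$$\gamma\wedge\delta\vdash\psi\quad\text{iff}\quad\gamma\wedge(\delta|P)\vdash\psi. \tag{1}$$
For the direction from left to right, interpolate in $\delta\vdash\Box^*\gamma\to\psi$. The other direction follows from $\delta\vdash\delta|P$.

Compute a rooted binary tree decomposition of width $k$ with $O(|\varphi|)$ bags [4]. Add the root $o$ of the syntax tree to every bag. Take a variable $q_v$ for each node $v$, with $q_v=p$ if $v$ is the variable $p$. We place constraints at the bags as follows.

- If $v$ applies a negation or modality $\circ$ to $u$, place $q_v\leftrightarrow\circ q_u$ at a bag containing $u$ and $v$.
- If $v$ is a conjunction, assign each argument $u$ to one bag containing $u$ and $v$. At each bag $B\ni v$, define a new variable $q_{v,B}$ as the conjunction of the $q_u$ assigned to $B$ and the $q_{v,B'}$ for children $B'\ni v$. At the topmost such bag, also place $q_v\leftrightarrow q_{v,B}$. Treat disjunctions likewise.

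Let $\Delta$ be the conjunction of all constraints. They are explicit definitions, so $\neg\varphi\in L$ iff $\Delta\vdash\neg q_o$.

Let $P_B$ consist of the variables $q_v$ and $q_{v,B}$ with $v\in B$. Let $\delta_B$ collect the constraints at $B$, and $\Delta_B$ those at or below $B$. All variables that $\Delta_B$ shares with the other constraints lie in $P_B$. If $B$ has children $B',B''$, then (1) gives
$$\Delta_B|P_B\ \equiv\ \bigl(\delta_B\wedge(\Delta_{B'}|P_{B'})\wedge(\Delta_{B''}|P_{B''})\bigr)|P_B,$$
and similarly for fewer children. At most $4(k+2)$ variables are involved. After renaming them, each step is a lookup in a finite table depending only on $L$ and $k$. So is the final test at the root.

If $L$ is decidable, the tables can be computed by generating formulae until their equivalence classes are closed under the connectives. ∎

### 3.1 On the role of interpolation

The logic of the frames $(W,\neq)$ is locally tabular, because worlds with the same valuation are bisimilar. It can nevertheless count at small width.

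**Proposition 3.2.** *Satisfiability over the frames $(W,\ne)$ is W[1]-hard when parameterized by pathwidth.*

*Proof.* Deciding whether items of given sizes fit into $k$ bins of capacity $b$ is W[1]-hard in $k$, even with numbers in unary [11]. Let $S$ be the total size. Here $\Box^*\psi=\psi\wedge\Box\psi$ says that $\psi$ holds everywhere. Take the conjunction of the following formulae.

- For each bin $j$, take $\Box^*\neg z_{j,0}$. For $1\le i\le b$, take $\Box^*(\delta\to\Box\neg\delta)$ with $\delta=z_{j,i}\wedge\neg z_{j,i-1}$. Thus $z_{j,b}$ holds in at most $b$ worlds.
- For $1\le i\le S$, take $\Box^*(x_{i-1}\to x_i)\wedge\Diamond^*(x_i\wedge\neg x_{i-1})$.
- For each item, with consecutive partial sums $s<s'$, take $\bigvee_j\Box^*(x_{s'}\wedge\neg x_s\to z_{j,b})$.

In a model, the items occupy disjoint sets of at least their sizes, and each lies within a bin. This gives a packing. Conversely, a packing gives a model with $S$ worlds. Keeping the variables $z_{j,b}$ in all bags and traversing the chains in order gives pathwidth $O(k)$. ∎

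## 4 Logics with the Euclidean property

Theorem 3.1 also helps with logics that gain interpolation when their language is enlarged. This settles the question in [16, Section 4] about extensions of K5, the logic of Euclidean frames.

**Theorem 4.1.** *For every normal extension $L$ of K5, satisfiability is FPT in treewidth.*

*Proof.* By [15], $L$ is determined by its finite rooted frames. Each is an irreflexive point, a cluster (a frame with the universal relation), or a cluster with two parts of sizes $\alpha\ge1$ and $\beta\ge0$ together with a root that sees exactly the first part.

Decreasing the sizes gives a bounded morphic image. By Dickson's lemma, $L$ is therefore a finite intersection of logics of such frames, where sizes may now be countably infinite. It suffices to treat one frame $F$.

Make each infinite part of $F$ a *sort*, and make each remaining world a sort by itself. For every sort, add a modality whose relation is the identity on that sort. Let $\mathcal K$ consist of the frames obtained by replacing infinite sorts with arbitrary nonempty sets and possibly deleting the root outside the cluster.

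The class $\mathcal K$ is first-order definable. A nonempty bisimulation between two members preserves sorts and meets every sort in the cluster. Hence $\mathcal K$ is closed under bisimulation products, and its logic has interpolation. Worlds with the same sort and valuation are bisimilar. So this logic is locally tabular and decidable, and it agrees with the logic of $F$ on the original language. Apply Theorem 3.1. ∎

## 5 Patterns in infinite models

We begin with two examples on worlds $x_0,x_1,\dots$. If each world sees only its predecessor, then $x_{t+1}$ is the one later world that sees $x_t$. If each world sees all earlier worlds, then $x_{t+1}$ is the one later world that sees nothing after $x_t$. In both cases a fixed modal test finds the next world. Spirals, defined below, combine such tests periodically. Ladders carry two worlds at a time, so that irrelevant edges cancel.

Say that $y$ *separates* $x$ from $x'$ if $[yR_ax]\ne[yR_ax']$ for some $a$.

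**Definition 5.1.** A *ladder of length $n$* consists of distinct worlds $u_0,v_0,\dots,u_n,v_n$ with the following properties. Both $u_{t+1}$ and $v_{t+1}$ separate $u_t$ from $v_t$. For $r\ge t+2$, neither $u_r$ nor $v_r$ does.

A *spiral of period $h$* is given by labels $a_t$ and *patterns* $e_t=e_t^-e_t^0e_t^+\in\{0,1\}^3\setminus\{000,111\}$, which depend only on $t\bmod h$. A model *has* this spiral if, for every $n$, there are worlds $x_0,\dots,x_n$ such that
$$[x_{u+1}R_{a_t}x_t]=e_t^{\operatorname{sgn}(u-t)},\qquad x_t\ne x_u\ \text{ if } t\ne u,$$
whenever $t\equiv u\pmod h$ and the worlds mentioned are defined.

The two examples have period 1 and patterns $010$ and $011$.

**Theorem 5.2.** *Let $M$ be an infinite Kripke model over finitely many variables in which no two distinct worlds are bisimilar. Then $M$ has ladders of every length, or it has a spiral without the pattern $100$.*

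We prove this in three steps. First we define when one world depends on another, and call this a link. Long shortest paths of links then give ladders. If there are none, we join short paths into a spiral.

### 5.1 Types and links

Let $W_0$ be the set of worlds of $M$. Given $W_m$, regard it as a first-order structure with a symbol for *every* finitary relation on it. By compactness, choose an elementary extension $W_{m+1}$ that realizes every type in finitely many variables. Put $W^*=\bigcup_mW_m$.

Each relation $S$ on $W_m$ extends step by step to a relation $S^*$ on $W^*$. With these relations, $W^*$ is an elementary extension of $W_m$. We continue to write $R_a$ for $R_a^*$. Every finite configuration of edges and non-edges in $W^*$ also occurs in $M$, so it suffices to find ladders or a spiral in $W^*$.

The *$m$-type* of an $n$-tuple $\bar x$ is the ultrafilter
$$\operatorname{tp}_m(\bar x)=\{S\subseteq W_m^n:\bar x\in S^*\}.$$
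Every ultrafilter on $W_m^n$ occurs in this way. Write $\bar x\equiv_m\bar y$ for equality of $m$-types. The $m$-type of a world is principal iff the world lies in $W_m$. We need three facts.

- **(T1)** If $\bar x\equiv_m\bar y$, $l\le m$ and $c\in W_m$, then $\bar xc\equiv_l\bar yc$.
- **(T2)** If an $m$-type $\mathfrak p$ restricts to $\operatorname{tp}_m(\bar x)$ on some coordinates, then $\bar x$ extends to a tuple of type $\mathfrak p$.
- **(T3)** If a family of infinite subsets of $W_m$ is closed under finite intersections, some world outside $W_m$ belongs to $S^*$ for every member $S$.

Fact (T1) holds because relations with parameter $c$ are named at level $m$. For (T2), take $m'\ge m$ with $\bar x$ in $W_{m'}$. For $S\in\mathfrak p$, the sets of tuples $\bar y$ in $W_{m'}$ with $\bar x\bar y\in S^*$ are nonempty and closed under finite intersections. Realize an ultrafilter containing them. For (T3), realize a nonprincipal ultrafilter containing the family.

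The *product* of two $m$-types is
$$\mathfrak p\otimes\mathfrak q=\bigl\{S:\{\bar x:\{\bar y:\bar x\bar y\in S\}\in\mathfrak q\}\in\mathfrak p\bigr\}.$$
This standard operation is associative and commutes with restriction to coordinates in each factor. If one of two types of single worlds is nonprincipal, their product is realized only by pairs of distinct worlds. If $x$ or $y$ lies in $W_m$, then $(x,y)$ itself realizes the product of their types.

For worlds $x,y$ and a label $a$, consider three truth values at level $m$:

- the *actual value* $[yR_ax]$;
- the *first generic value* $[y'R_ax']$, where $(x',y')$ realizes $\operatorname{tp}_m(x)\otimes\operatorname{tp}_m(y)$;
- the *second generic value* $[y'R_ax']$, where $(y',x')$ realizes $\operatorname{tp}_m(y)\otimes\operatorname{tp}_m(x)$.

The generic values depend only on the separate types of $x$ and $y$. Unfolding the product shows that the first is $1$ iff $x\in S^*$, where $S=\{w\in W_m:yR_aw\}$.

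**Definition 5.3.** There is an *$m$-link* $x\leadsto_my$ if, for some label, these three values are not all equal. We call $x$ an *$m$-ancestor* of $y$ if a possibly empty path of $m$-links leads from $x$ to $y$.

The following are immediate from the definition and (T2).

- **(L1)** Both ends of an $m$-link lie outside $W_m$. Whether $x\leadsto_my$, and whether $x$ is an $m$-ancestor of $y$, depend only on $\operatorname{tp}_m(x,y)$.
- **(L2)** If $x\leadsto_my$, then $y$ separates $x$ from some $x'\equiv_mx$.
- **(L3)** If $y$ separates $x$ from $x'\equiv_mx$, then $x\leadsto_my$ or $x'\leadsto_my$.

### 5.2 Long paths of links

**Lemma 5.4.** *If $x_0\leadsto_m\dots\leadsto_mx_n$ is a shortest path of $m$-links and $n\ge1$, then there is a ladder of length $n$.*

*Proof.* Realize the product of $2n+2$ copies of $\operatorname{tp}_m(x_0,\dots,x_n)$ by tuples $(x_0^s,\dots,x_n^s)$, for $0\le s\le2n+1$. All these worlds are distinct. The value $[x_j^{s'}R_ax_i^s]$ is the first generic, actual or second generic value of $(x_i,x_j)$, according as $s<s'$, $s=s'$ or $s>s'$.

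We take $u_i=x_i^{s_i}$ and $v_i=x_i^{s_i'}$ with $s_i<s_i'$. Start with $s_n=n$ and $s_n'=n+1$, and proceed downwards. Fix a label witnessing $x_i\leadsto_mx_{i+1}$.

- If its generic values differ, put $s_i=s_{i+1}-1$ and $s_i'=s_{i+1}'+1$.
- Otherwise both differ from the actual value. Put $s_i=s_{i+1}$ and $s_i'=s_{i+1}'$.

In either case, both $u_{i+1}$ and $v_{i+1}$ separate $u_i$ from $v_i$. For $j\ge i+2$ there is no link from $x_i$ to $x_j$, so neither $u_j$ nor $v_j$ separates them. ∎

### 5.3 Short paths of links

From now on, suppose that $M$ does not have ladders of every length. By Lemma 5.4, there is a number $g_0$ such that, *for every $m$*, shortest paths of $m$-links have length at most $g_0$.

The next lemma is the only place where the assumption about bisimilarity is used.

**Lemma 5.5.** *If $c\notin W_m$, then for every $m'$, the world $c$ has an $m$-ancestor outside $W_{m'}$.*

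*Proof.* We first show that the set $K$ of $m$-ancestors of $c$ is infinite. Suppose that a finite tuple $\bar k$ enumerates it. Choose $\bar k'$ so that $\bar k\bar k'$ realizes $\operatorname{tp}_m(\bar k)\otimes\operatorname{tp}_m(\bar k)$, and let $K'$ be the set of its entries. Since $K$ avoids $W_m$, the sets $K$ and $K'$ are disjoint. Every link into $K$ starts in $K$. By (T2) and (L1), every link into $K'$ starts in $K'$.

Let $\sigma$ exchange $\bar k$ with $\bar k'$ and fix all other worlds. It preserves the $m$-type of each world, and hence its valuation. We claim that
$$[yR_ax]=[\sigma(y)R_a\sigma(x)]\quad\text{for all }y\in K\cup K',\ x\in W^*,\ a\in A. \tag{2}$$
If $x$ and $y$ are both in $K$ or both in $K'$, this follows from $\bar k\equiv_m\bar k'$. Otherwise neither $(x,y)$ nor $(\sigma(x),\sigma(y))$ is a link, so both sides equal the same generic value.

The existence of disjoint tuples of this length whose exchange preserves valuations and satisfies (2) is a first-order statement. It therefore holds in $M$. The union of that exchange with the identity is a bisimulation relating distinct worlds of $M$, a contradiction.

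Thus $K$ is infinite. Since distances are at most $g_0$, some $y\in K$ receives infinitely many links witnessed by one label $a$. Increase $m'$ so that $m'\ge m$ and $y\in W_{m'}$.

Suppose that the two generic values differ for one of these links $x\leadsto_my$. Then every world of type $\operatorname{tp}_m(x)$ is linked to $y$. This type is nonprincipal, so (T3) at level $m'$ realizes it outside $W_{m'}$.

Otherwise, put $S=\{w\in W_m:yR_aw\}$ and
$$D=\{x\in W^*:[yR_ax]\ne[x\in S^*]\}.$$
This set is infinite, and all its members are linked to $y$. It is first-order definable at level $m'$, so $D=(D\cap W_{m'})^*$. Hence $D\cap W_{m'}$ is infinite, and (T3) gives a member of $D$ outside $W_{m'}$. ∎

**Lemma 5.6.** *There are levels $m_0<m_1<\cdots$, distinct worlds $c_0,c_1,\dots$, and, for all $i<j$, a path $\pi(i,j)$ of $m_i$-links from $c_j$ to $c_i$. This path has length at most $g_0$ and lies in $W_{m_{j+1}}$.*

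*Proof.* We first prove a closure property. Let $l\le m$ and $c\in W_m$, and let $C$ be the set of $l$-ancestors of $c$. We claim that $x\leadsto_my\in C$ implies $x\in C$.

By (L2), $y$ separates $x$ from some $x'\equiv_mx$. By (L3) at level $l$, one of $x,x'$ belongs to $C$. By (T1), $(x,c)\equiv_l(x',c)$. So both belong to $C$ by (L1).

Now take $m_0=0$ and $c_0\notin W_0$. Suppose that $c_j\notin W_{m_j}$ is an $m_i$-ancestor of $c_i$ for each $i<j$. Choose shortest paths $\pi(i,j)$. Choose $m_{j+1}>m_j$ so that $W_{m_{j+1}}$ contains these paths and $c_j$. Lemma 5.5 gives an $m_j$-ancestor $c_{j+1}$ of $c_j$ outside $W_{m_{j+1}}$. By the closure property, it is also an $m_i$-ancestor of $c_i$ for each $i<j$. ∎

We now join these paths. A link may be useless as it stands, because its actual value can coincide with the values between distant worlds in the corresponding positions. We repair this by replacing part of the sequence with a generic copy. The increasing levels ensure that distant repairs do not interfere.

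**Lemma 5.7.** *$M$ has a spiral.*

*Proof.* *Step 1: making the paths uniform.* For each link on each $\pi(i,j)$, choose a label and an order of product for which the generic value differs from the actual value. By Ramsey's theorem for pairs and for quadruples, we may pass to a subsequence and renumber so that the following hold.

- All paths have the same length $g\ge1$. Links in corresponding positions have the same chosen label, chosen order and actual value.
- For $i<j<k<l$, the edges in both directions between a world of $\pi(i,j)$ and a world of $\pi(k,l)$ depend only on their positions on these paths. The same holds for the edges specified by each of the two products of their $m_i$-types, and by each of the two products of their $m_j$-types.

Concatenate $\pi(0,1),\pi(1,2),\dots$, listing each path backwards. This gives a sequence $z_0,z_1,\dots$ with $z_{bg}=c_b$. Put $b(t)=\lfloor t/g\rfloor$ and $\ell(t)=m_{b(t)}$. We call $z_{t+1}\leadsto_{\ell(t)}z_t$ *link $t$*, and denote its chosen label by $a_t$. By (L1) and Lemma 5.6,
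$$z_t\in W_{m_{b(t)+2}}\setminus W_{m_{b(t)}}. \tag{3}$$

*Step 2: cutting links.* Given $E\subseteq\mathbb Z$ and $n$, start with $(w_0,\dots,w_n)=(z_0,\dots,z_n)$. Process the indices $i\in E\cap[0,n)$ in decreasing order.

At index $i$, keep the head $(w_0,\dots,w_i)$ and replace the tail $(w_{i+1},\dots,w_n)$. By (T2), we can choose the new tail so that head and tail realize the product of their previous $\ell(i)$-types. We use the order chosen for link $i$, with the tail in the role of $z_{i+1}$ and the head in the role of $z_i$.

This preserves edges and equalities inside the head and inside the tail. The levels used never increase, so each $w_u$ still has the $\ell(i)$-type of $z_u$ when $i$ is processed. Hence, for $t<u$, the final edges and equality between $w_t$ and $w_u$ are as follows.

- If $E\cap[t,u)$ is empty, they are those between $z_t$ and $z_u$.
- Otherwise let $i=\min(E\cap[t,u))$. They are those specified by the product of the $\ell(i)$-types of $z_t$ and $z_u$, in the order chosen for link $i$.

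In particular, $[w_tR_{a_t}w_{t+1}]$ is the actual value of link $t$ if $t\notin E$, and the opposite value if $t\in E$. We also have:

> **(∗)** If $u\ge t+2g$, then $w_t\ne w_u$. The edges between them are a fixed function of $t\bmod g$, $u\bmod g$ and $\{r\in[0,2g):t+r\in E\}$.

To see this, note that $b(u)\ge b(t)+2$, and let $i$ be the least element of $E$ with $i\ge t$.

If $i$ exists and $b(i)\le b(t)+1$, then $i<t+2g\le u$. The pair is described by a product at level $m_{b(t)}$ or $m_{b(t)+1}$, whose edges were made uniform in Step 1. By (3), the type of $z_u$ at that level is nonprincipal, so the two worlds differ.

Otherwise, either $E\cap[t,u)$ is empty, or $z_t\in W_{\ell(i)}$ by (3). In the latter case the product is realized by the pair $z_t,z_u$ itself. So in both cases the edges are the original ones, which are uniform by Step 1, and $z_t\ne z_u$ by (3). This proves (∗).

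*Step 3: choosing the cuts.* By (∗), the value
$$\gamma_t=[w_uR_{a_t}w_{t+1}]\qquad(u\equiv t\!\!\pmod g,\ \ u\ge t+3g)$$
is a fixed function of $t\bmod g$ and $\{r\in[1,2g]:t+r\in E\}$. Call these data the *state* at $t$. The state does not record whether $t\in E$. We impose the rule
$$t\in E\quad\text{iff}\quad\text{the actual value of link }t\text{ equals }\gamma_t.$$
It guarantees that $[w_tR_{a_t}w_{t+1}]\ne\gamma_t$.

The actual value depends only on $t\bmod g$, so the rule determines the state at $t-1$ from the state at $t$. A map on a finite set has a periodic point. Hence some periodic $E\subseteq\mathbb Z$ obeys the rule everywhere. Let $h\ge3g$ be a period of $E$ divisible by $g$.

For this $E$ and $u\equiv t\pmod h$, the value $[w_uR_{a_t}w_{t+1}]$ depends only on $t\bmod h$ and the sign of $u-t$. Its values for $u=t$ and $u>t$ differ. By (∗), worlds with distinct indices congruent modulo $h$ are distinct. Taking $n$ divisible by $h$ and $x_t=w_{n-t}$ gives a spiral. ∎

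**Lemma 5.8.** *A model with a spiral has a spiral without the pattern $100$.*

*Proof.* Suppose that $100$ occurs. After discarding some initial worlds, we may assume $e_{h-1}=100$. Take a sufficiently long sequence and reverse the order of its periods, putting
$$y(s,j)=x_{(N-s)h+j}\qquad(0\le s<N,\ \ 0\le j<h).$$
Let $f_j$ be $e_j$ read backwards. Then
$$[y(s',j+1)R_{a_j}y(s,j)]=f_j^{\operatorname{sgn}(s'-s)}\qquad(j<h-1),$$
while $y(s',0)R_{a_{h-1}}y(s,h-1)$ holds iff $s'\ge s$.

Put $o_0=h$. For $j<h-1$, put $o_{j+1}=o_j$ if $f_j^0\ne f_j^+$, and $o_{j+1}=o_j-1$ otherwise. In the second case $f_j^-\ne f_j^+$, because $f_j$ is not constant. Define
$$x'_{rh+j}=y\bigl(r(h+1)+o_j,\ j\bigr).$$
At each residue $j<h-1$, the new sequence has a pattern whose last two entries differ. Moreover, $x'_{r'h}R_{a_{h-1}}x'_{rh+h-1}$ holds iff $r'\ge r$. Regard the sequence as having period $2h$. Then only odd values of $r'-r$ matter in this last condition, and the pattern at residues $h-1$ and $2h-1$ is $011$. ∎

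This completes the proof of Theorem 5.2.

## 6 Logics that are not locally tabular

**Theorem 6.1.** *Let $L$ be a logic that is not locally tabular. There is a constant $c$ such that 3-SAT reduces to $L$-satisfiability of CNF formulae of pathwidth at most $c$, in the following ways.*

1. *If $L$ is $d$-transitive, the reduction is a polynomial-time many-one reduction, and its formulae have modal depth at most $d+1$.*
2. *If $L$ is not pretransitive, the formulae have three variables. The reduction runs in polynomial time, given a word in $A^n$ that depends only on the number $n$ of Boolean variables. With a single modality, this advice is unnecessary.*

We will find the required configurations in canonical models. Their individual worlds need not be definable, so we first replace worlds by definable sets. The replacement preserves all non-edges, and all edges that point backwards in a given order.

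**Lemma 6.2.** *Let $x_0,\dots,x_n$ be worlds, not necessarily distinct, in a model satisfying (C1) and (C2). There are definable sets $U_t\ni x_t$ such that:*

- *(a) if $x_t\ne x_u$, then $U_t\cap U_u=\emptyset$;*
- *(b) if $[x_uR_ax_t]=0$, then $U_u\cap\Diamond_aU_t=\emptyset$;*
- *(c) if $[x_uR_ax_t]=1$ and $t<u$, then $U_u\subseteq\Diamond_aU_t$.*

*Proof.* Each instance of (a) or (b) can be met using (C1) or (C2). These conditions survive shrinking, so finite intersections meet them all. Then, for $u=1,\dots,n$ in order, intersect $U_u$ with every set $\Diamond_aU_t$ required by (c). Each of these sets contains $x_u$. ∎

*Proof of Theorem 6.1(2).* Since $L$ is not pretransitive, $\Box^{\le n-1}p\wedge\neg\Box^{\le n}p$ is satisfiable. So the canonical model contains a shortest path $x_0R_{a_1}x_1\cdots R_{a_n}x_n$ of length $n$. The advice is $a_1\cdots a_n$.

Apply Lemma 6.2 to the worlds in reverse order. The resulting sets $U_i\ni x_i$ are disjoint and satisfy $U_{i-1}\subseteq\Diamond_{a_i}U_i$. No edge leads from $U_i$ to $U_j$ when $j\ge i+2$. Obtain $\lambda_i$ from
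$$\Diamond_{a_1}\bigl(p\wedge\Diamond_{a_2}(p\wedge\cdots\Diamond_{a_n}(p\wedge q)\cdots)\bigr)$$
by adding the conjunct $b$ directly under the $i$th diamond. Given a 3-CNF formula $F$, substitute $\lambda_i$ for its $i$th variable.

If the result is $L$-satisfiable, then $F$ is satisfiable. Conversely, take a satisfying assignment of $F$. Interpret $p$ as $\bigcup_iU_i$, $q$ as $U_n$, and $b$ as the union of the $U_i$ whose variables are true. A walk of length $n$ from $x_0$ to $q$ within $p$ must be in $U_i$ at step $i$, and such a walk with the prescribed labels exists. Thus $\lambda_i$ holds at $x_0$ iff the $i$th variable is true. Now apply (C3).

Both $\lambda_i$ and its negation, pushed inwards, are CNF literals. For a path decomposition of constant width, keep $p,q,b$, the root and the current clause in the bag, and traverse each literal in turn. ∎

For the rest of the proof, $L$ is $d$-transitive and not locally tabular.

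**Lemma 6.3.** *For some finite $k$, the $k$-variable canonical model of $L$ has an infinite cone.*

*Proof.* Choose $k$ so that this model is infinite. A world is determined by the isomorphism type of its pointed cone. Hence the sizes of the cones have no finite bound.

Within a cone, the partitions by formulae of depth at most $0,1,2,\dots$ become strictly finer until they stabilize, and then they are discrete by (C1). So a cone has at least $n$ worlds iff its partition at depth $n$ has at least $n$ classes. There are finitely many inequivalent $k$-variable formulae of depth at most $n$. Using $\Diamond^*$, we can therefore write a formula $\chi_n$ saying that the cone has at least $n$ worlds.

Every finite set of these formulae is consistent. A maximal consistent set containing all of them has an infinite cone. ∎

**Lemma 6.4.** *There are a cone $M$ of a canonical model of $L$, a number $h\ge1$, and three-variable formulae $\theta_0,\dots,\theta_{h-1}$ of modal depth 1 with the following property. For every $n$, there are definable sets $T,Y_0,\dots,Y_n$ in $M$ such that*
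$$Y_{t+h}\subsetneq Y_t,\qquad Y_{t+h+1}=Y_{t+1}\cap\theta_{t\bmod h}(Y_t,Y_{t+h},T) \tag{4}$$
*whenever the indices are at most $n$.*

*Proof.* Take the cone from Lemma 6.3. By (C1), Theorem 5.2 applies to it.

Suppose that $M$ has ladders of every length. Apply Lemma 6.2 to $u_0,v_0,\dots,u_n,v_n$. Let $T$ be the union of the sets around the worlds $u_r$. Let $Y_t$ be the union of the sets around $u_r$ and $v_r$ for $r\ge t$. Take $h=1$ and
$$\theta_0(p,q,r)=\bigwedge_{a\in A}\bigl(\Diamond_a(p\wedge\neg q\wedge r)\leftrightarrow\Diamond_a(p\wedge\neg q\wedge\neg r)\bigr).$$
At $(Y_t,Y_{t+1},T)$, the arguments of the two diamonds are the sets around $u_t$ and $v_t$. By (b) and (c), $\theta_0$ is false on the sets around $u_{t+1}$ and $v_{t+1}$, and true on all later ones. This is (4).

Otherwise $M$ has a spiral of some period $h$ without the pattern $100$. Apply Lemma 6.2 to $x_0,\dots,x_n$. Put $T=\emptyset$ and
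$$Y_t=\bigcup\{U_u:t\le u\le n,\ u\equiv t\!\!\pmod h\}.$$
By (a), $Y_t\setminus Y_{t+h}=U_t\ne\emptyset$. We need $\theta_t$ to be false on $U_{t+1}$, and true on $U_{u+1}$ for all $u>t$ congruent to $t$. There are three cases.

- If $e_t^0e_t^+=01$, take $\Diamond_{a_t}(p\wedge\neg q)$.
- If $e_t^0e_t^+=10$, take $\neg\Diamond_{a_t}(p\wedge\neg q)$.
- If $e_t=011$, take $\Diamond_{a_t}q$.

The first two choices are correct by (b) and (c). For the third, let $u>t$ be congruent to $t$. Since $e_t^-=0$, (b) shows that $U_{t+1}$ avoids $\Diamond_{a_t}U_u$. Since $e_t^0=1$, (c) gives $U_{u+1}\subseteq\Diamond_{a_t}U_u$. ∎

*Proof of Theorem 6.1(1).* Let $F$ be a 3-CNF formula with variables $\xi_0,\dots,\xi_{n-1}$. We store $\xi_i$ in the set $Y_{ih}\setminus Y_{(i+1)h}$. Every clause runs its own copy of the recurrence to find the three sets it needs.

The shared variables are $b,r,y_0,\dots,y_h$. For each clause $C$, take fresh variables $y_t^C$ for $h<t\le nh$, and put $y_t^C=y_t$ for $t\le h$. The formula $\varphi_F$ has the following conjuncts for each $C$.

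- For $0\le t<(n-1)h$, it has
$$\Box^*\Bigl(y_{t+h+1}^C\leftrightarrow\bigl(y_{t+1}^C\wedge\theta_{t\bmod h}(y_t^C,y_{t+h}^C,r)\bigr)\Bigr).$$
- It has the clause $C$ with each $\xi_i$ replaced by
$$\lambda_i^C=\Diamond^*\bigl(b\wedge y_{ih}^C\wedge\neg y_{(i+1)h}^C\bigr).$$

The numbers $d,h$ and the formulae $\theta_j$ depend only on $L$. So $\varphi_F$ is computable in polynomial time and has modal depth at most $d+1$. Each conjunct has constant size and can be put into CNF separately, without increasing its depth.

Suppose that $\varphi_F$ holds at a world $w$ of the canonical model. By induction on $t$, the truth set of $y_t^C$ within the cone of $w$ is independent of $C$. Hence the value of $\lambda_i^C$ at $w$ is independent of $C$. These values satisfy $F$.

Conversely, take a satisfying assignment of $F$, and take $T,Y_0,\dots,Y_{nh}$ from Lemma 6.4. The sets $D_i=Y_{ih}\setminus Y_{(i+1)h}$ are nonempty and pairwise disjoint. Interpret $r$ as $T$, $y_t^C$ as $Y_t$, and $b$ as the union of the $D_i$ for which $\xi_i$ is true. Then $\varphi_F$ holds at the root of $M$, so it is $L$-satisfiable by (C3).

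It remains to bound pathwidth. Put the top conjunction and the $h+3$ shared variables in every bag, and treat the clauses one after another. While treating $C$, keep the nodes and variables of its translated clause in the bag. For each $t$ in increasing order, use one bag that also contains $y_t^C,\dots,y_{t+h+1}^C$ and the nodes of the corresponding conjunct. This is a path decomposition whose width depends only on $L$. ∎

Theorems 3.1 and 6.1 give the classification.

**Corollary 6.5.** *Let $L$ have interpolation; for example, let it be the logic of a universal Horn class of frames with any finite number of relations. If $L$ is locally tabular, satisfiability takes linear time for each bound on treewidth. Otherwise it is NP-hard, in the sense of Theorem 6.1, for some bound on pathwidth. For pretransitive $L$, the same dichotomy holds with modal depth as an additional parameter.*

By the theorem of Segerberg and Maksimova, a transitive logic is locally tabular iff it has finite height [6, Section 12.4]. Taking $d=1$ gives the next result, which does not assume interpolation.

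**Corollary 6.6.** *In every normal extension of K4 of infinite height, satisfiability is NP-hard on CNF formulae of modal depth 2 and constant pathwidth.*

The recurrence also yields a classification by the number of variables, the restriction studied in [9], again without interpolation.

**Corollary 6.7.** *Assume the Exponential Time Hypothesis, and let $L$ be unimodal or pretransitive. There is an exponent $c$ such that every finite-variable fragment of $L$ is decidable in time $O(|\varphi|^c)$ iff $L$ is locally tabular.*

*Proof.* If $L$ is locally tabular, evaluate the input in the finite algebra of $k$-variable formulae. This takes linear time. If $L$ is not pretransitive, use Theorem 6.1(2).

In the remaining case, unfold (4). It defines $Y_t$ by a formula of size $2^{O(t)}$ in $r,y_0,\dots,y_h$. With $K$ variables in place of $b$, each set $D_i$ stores $K$ bits. A 3-CNF formula $F$ with $n$ variables thus becomes an equisatisfiable substitution instance with $K+h+2$ variables and size $2^{O(\lceil n/K\rceil)}|F|$. The constant in the exponent is independent of $K$. A common exponent $c$ would therefore solve 3-SAT in time $O(2^{\varepsilon n})$ for every $\varepsilon>0$. ∎

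## 7 Conclusions and Future Work

Unless NP ⊆ P/poly, bounded treewidth can make modal satisfiability tractable only in locally tabular logics. For unimodal or pretransitive logics, P ≠ NP suffices. In the presence of interpolation, local tabularity is also sufficient.

Two cases remain unclassified. One is that of locally tabular logics without interpolation, where Proposition 3.2 and Theorem 4.1 show different behaviours. The other is that of logics that are not pretransitive, with treewidth and modal depth as joint parameters. Our proof also gives no method for computing the constant in Theorem 6.1 from a presentation of $L$, and we do not determine whether one constant serves all logics.
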